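\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf1}\newcommand{\slc}{\mathfrak{sl}_2}
\newcommand{\Rep}{\operatorname{Rep}}\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ind}{\operatorname{Ind}}\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Cc}{\mathcal C}\newcommand{\Fc}{\mathcal F}\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}\newcommand{\Hg}{\mathcal H_3}
\newcommand{\Al}{\mathsf A}\newcommand{\rot}{\mathsf r}\newcommand{\tf}{\mathfrak t}
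\numberwithin{equation}{section}
\title[Vertex operator algebras with the Haagerup fusion rules]{On vertex operator algebras with the Haagerup fusion rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two vertex operator algebras of central charge eight are known to realize the Haagerup center. It is proved that they are characterized by their fusion rules. If a strongly rational vertex operator algebra has the fusion rules of the Haagerup center and positive categorical dimensions, then its central charge is a positive multiple of eight, and below central charge sixteen it is one of these two algebras. The bound is optimal. No equivalence of categories, unitarity or positivity of conformal weights is assumed. The main step concerns an arbitrary modular category with these fusion rules and positive dimensions. It is shown that such a category has the Haagerup modular data and contains a commutative algebra with two simple summands. The classification then follows from the theta series of $A_{12}$ and the intersection of two conics. Apart from the existence of the two algebras, it requires no computer calculation.
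\end{abstract}
\maketitle

\section{Introduction}
This paper determines the realizations of the Haagerup fusion rules by vertex operator algebras of small central charge. We begin with the known results, then state our theorems and indicate which parts of the proof are new.

Let $\Hg$ be the Haagerup fusion category with six simple objects. Its Drinfeld center $Z(\Hg)$ is a modular category of rank twelve. Evans and Gannon \cite{EG} found the possible character vectors of a vertex operator algebra of central charge eight with its modular data. Examples inside $V_{E_6\oplus A_2}$ were constructed by Jiao \cite{Jiao}, Riesen \cite{Riesen} and Huang \cite{Huang}. Dong, Jiao and Xu \cite[Theorem 1.1]{DJX} proved that the last two are isomorphic. We write $U$ for this algebra and $V$ for Jiao's. They also proved that $U$ and $V$ are unitary and strongly rational, share an order-two fixed point subalgebra, and have equivalent module categories. Both weight-one Lie algebras are $\slc\oplus\slc$, with levels $(1,39)$ for $U$ and $(3,13)$ for $V$.

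The strongest earlier classification is due to Arhancet \cite{ArhI,ArhIII}. He proved, with computer assistance, that $U$ and $V$ are the only strongly rational vertex operator algebras $A$ satisfying three conditions: the central charge is eight, every nonvacuum irreducible module has positive lowest weight, and $\Rep(A)$ is braided equivalent to $Z(\Hg)$. Modular data do not determine a modular category in general \cite{MS}. Thus this theorem does not decide which algebras have the modular data considered in \cite{EG}, still less which algebras have the corresponding fusion rules. We answer both questions.

\begin{theorem}\label{thm:main}
Let $A$ be a strongly rational vertex operator algebra of central charge $c$ with the fusion rules of $Z(\Hg)$. Suppose that its irreducible modules have positive categorical dimensions.
\begin{enumerate}
\item The category $\Rep(A)$ has the modular data of $Z(\Hg)$, and $c$ is a positive multiple of $8$.
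\item If $c<16$, then $A\cong U$ or $A\cong V$. In particular, $A$ is unitary, its nonvacuum irreducible modules have positive lowest weights, and $\Rep(A)\simeq Z(\Hg)$.
\end{enumerate}
\end{theorem}

The algebras $U\otimes V_{E_8}^{\otimes n}$ show that every positive multiple of $8$ occurs in part (1), and that the bound in part (2) is optimal. The hypothesis on dimensions holds whenever the nonvacuum lowest weights are positive \cite{DJXq}. By \cite{OA}, it also holds whenever $A$ is unitary.

The main new ingredient is a statement about modular categories. We denote by $b$ the simple object of dimension $(11+3\sqrt{13})/2$.

\begin{theorem}\label{thm:cat}
Let $\Cc$ be a modular category with the fusion rules of $Z(\Hg)$ and positive dimensions.
\begin{enumerate}
\item The modular data of $\Cc$ are those of $Z(\Hg)$.
\item The object $\one\oplus b$ is a connected \'etale algebra whose category of local modules is $Z(\mathrm{Vec}_{\Z/3})$. In particular, $\Cc$ is a Drinfeld center.
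\item If $\Cc$ is unitary, then it is braided equivalent to $Z(\Hg)$.
\end{enumerate}
\end{theorem}

The fusion rules allow two modular data, of central charge $0$ and $4$ modulo $8$. For both, we compute the $6j$-symbols needed to prove associativity of $\one\oplus b$. This calculation combines the formula for braiding eigenvalues \cite{Bantay,NRW} with trivalent diagrams of the kind used in \cite{MPS}. A third Frobenius--Schur indicator in the category of modules over this algebra then excludes the second datum. The commutation relation used there is familiar from Izumi's work on unitary near-group categories \cite{Izumi}. Modular data of rank twelve were enumerated by computer in \cite{NRW12}, and a different obstruction, to unitary realizations of a rank-twelve datum, is given in \cite{LD}. Part (3) uses the computer-assisted classification in \cite{EGnear} and is not needed for Theorem~\ref{thm:main}.

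The passage from Theorem~\ref{thm:cat} to Theorem~\ref{thm:main} follows the plan of \cite{ArhI}. We embed $A$ in $V_{E_6\oplus A_2}$, determine $A_1$ by trace identities, and exchange two binary lattices. The use of trace identities in this problem goes back to Gannon; see \cite[Section 1]{ArhI}. The lattice exchange comes from the theory of genera \cite{MR}. Since two hypotheses of \cite{ArhI} are unavailable to us, we prove each step. Two identities coming from the lattice $A_{12}$ and two quadratic equations take the place of its computer calculations. We do not reprove existence: that $U$ and $V$ are unitary and strongly rational, with positive nonvacuum weights and module category $Z(\Hg)$, is taken from \cite{Jiao,DJX} and \cite[Theorem 1.2]{ArhIII}.

The paper is arranged as follows. Section~\ref{sec:notation} contains the conventions. Section~\ref{sec:data} finds the two modular data, Section~\ref{sec:algebra} constructs the algebra, and Section~\ref{sec:exclude} proves Theorem~\ref{thm:cat}. Section~\ref{sec:characters} treats the characters and the lattice extension, and Section~\ref{sec:lie} the weight-one Lie algebra. Section~\ref{sec:classification} completes the proof of Theorem~\ref{thm:main}. Section~\ref{sec:questions} records what remains open.

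\section{Notation and conventions}\label{sec:notation}
We collect the standard results used below and write out the fusion rules and the generators of $U$. The ground field is $\C$.

\subsection{Categories and extensions}
For a modular category $\Cc$, let $d_v$, $\theta_v$ and $s_{vw}$ denote the dimensions, the twists and the unnormalized $S$-matrix. Suppose that all $d_v$ are positive. Put $D=(\dim\Cc)^{1/2}$ and $S=s/D$. A connected \'etale algebra is a commutative separable algebra $\Al$ with $\dim\Hom(\one,\Al)=1$. Its modules form a spherical fusion category $\Cc_\Al$, and its local modules form a modular category $\Cc^0_\Al$. By \cite{KO,DMNO},
\begin{equation}\label{eq:DMNO}
 \dim\Cc_\Al=\frac{\dim\Cc}{d_\Al},\qquad
 \dim\Cc^0_\Al=\frac{\dim\Cc}{d_\Al^2},\qquad
 Z(\Cc_\Al)\simeq\Cc\boxtimes(\Cc^0_\Al)^{\rm rev}.
\end{equation}
The forgetful functor of the center sends $w\boxtimes X$ to $\Ind(w)\otimes_\Al X$, where $\Ind(w)=w\otimes\Al$.

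We write $Y(a,z)=\sum a_nz^{-n-1}$ for vertex operators, $M_h$ for the weight-$h$ space of a module, and $\chi_M=\tr_Mq^{L(0)-c/24}$. Strongly rational means simple, self-contragredient, rational, $C_2$-cofinite and of CFT type. For such an algebra, $\Rep(A)$ is modular, and the characters transform under $\tau\mapsto-1/\tau$ by $\pm S$ \cite{Zhu,HuangY}. When the dimensions are positive, the connected \'etale algebras $\Al$ in $\Rep(A)$ correspond to the simple conformal extensions of $A$. The extension has module category $\Rep(A)^0_\Al$, and it is strongly rational if it is of CFT type \cite{HKL,CKM,McRae}.

\subsection{The Haagerup fusion rules}
Put $\zeta=e^{2\pi i/13}$, $\xi=e^{2\pi i/3}$ and $d=(11+3\sqrt{13})/2$. Then
\[
 d^2=11d-1,\qquad(d-1)^2=9d,\qquad(d+1)^2=13d.
\]
The simple objects of $Z(\Hg)$ are $\one$, $b$, four objects $x_i$, and six objects $y_l=y_{-l}$ indexed by the nonzero classes modulo $13$. All are self-dual. Let $\Sigma$ be the sum of the eleven nonunit objects. For $\{i,j,k,n\}=\{1,2,3,4\}$ and $l\ne\pm m$, the fusion rules are
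\begin{equation}\label{eq:fusion}
\begin{gathered}
 b^2=\one+\Sigma,\qquad bx_i=\Sigma+x_i,\qquad by_l=\Sigma-y_l,\qquad x_iy_l=\Sigma,\\
 x_i^2=\one+\Sigma+b+x_i,\qquad x_ix_j=\Sigma+x_k+x_n,\\
 y_l^2=\one+\Sigma-b-y_{2l},\qquad y_ly_m=\Sigma-y_{l+m}-y_{l-m}.
\end{gathered}
\end{equation}
For an involutive permutation $\pi$ of $\{1,2,3,4\}$ and a unit $a$ modulo $13$, consider the symmetric matrix
\begin{equation}\label{eq:s}
\begin{gathered}
 s_{\one\one}=s_{bb}=1,\quad s_{\one b}=d,\quad s_{\one x_i}=s_{bx_i}=d+1,\quad
 s_{\one y_l}=-s_{by_l}=d-1,\quad s_{x_iy_l}=0,\\
 s_{x_ix_j}=(d+1)(3\delta_{j,\pi(i)}-1),\qquad
 s_{y_ly_m}=-(d-1)(\zeta^{alm}+\zeta^{-alm}).
\end{gathered}
\end{equation}
Here $D=3(d+1)$. We define two modular data by $\theta_\one=\theta_b=1$ and
\[
\begin{array}{c|cccc}
 &\pi&a&(\theta_{x_1},\ldots,\theta_{x_4})&\theta_{y_l}\\\hline
 \mathrm I&(34)&1&(1,1,\xi,\xi^2)&\zeta^{6l^2}\\
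 \mathrm{II}&(12)(34)&2&(\xi,\xi,\xi^2,\xi^2)&\zeta^{l^2}.
\end{array}
\]
Datum I is that of $Z(\Hg)$ \cite{EG}, and \eqref{eq:fusion} is given by its Verlinde formula. Summing over the six labels $l$, the quadratic Gauss sum gives
\begin{equation}\label{eq:gauss}
 (d-1)\sum_l\zeta^{nl^2}=
 \begin{cases}d+2,&n\text{ a nonzero square modulo }13,\\-(2d+1),&n\text{ a nonsquare}.\end{cases}
\end{equation}

\subsection{The generators of \texorpdfstring{$U$}{U}}\label{sub:U}
We use the coordinates of \cite[Section 4]{DJX}. In $L=E_6\oplus A_2$, the simple roots $\alpha_1,\ldots,\alpha_5$ form a chain, $\alpha_6$ is joined to $\alpha_3$, and $\alpha_7,\alpha_8$ span $A_2$. In this basis put
\[
 \ell=-(1,2,3,2,1,2,0,0),\qquad h=(5,8,9,8,5,0,2,2).
\]
The first summand of $U_1$ is the root subalgebra of $\ell$. Its centralizer in $(V_L)_1$ is $\mathfrak{sl}_6\oplus\mathfrak{sl}_3$. The second summand is the principal $\slc$ of this centralizer, with coroot $h$ and lowering element $F_R=-\sum_{i\ne6}h_ie^{-\alpha_i}$. Set
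\[
 \mu_0=\alpha_7+\alpha_8-\alpha_6,\qquad
 \mu_1=\alpha_4+\alpha_5-\alpha_6,\qquad
 \mu_2=\alpha_1+\alpha_2-\alpha_6.
\]
These vectors have norm $4$ and mutual products $2$. The algebra $U\subset V_L$ is generated by $U_1$, the conformal vector and
\begin{equation}\label{eq:u}
 e^{\mu_0}+\frac{\sqrt{13}+3\sqrt{-3}}{20}\,e^{\mu_1}+\frac{\sqrt{13}-3\sqrt{-3}}{20}\,e^{\mu_2}.
\end{equation}

\section{The two possible modular data}\label{sec:data}
In this section and the next two, $\Cc$ is a modular category with the fusion rules \eqref{eq:fusion} and positive dimensions. We first solve the balancing equations, and then determine the braiding on the relevant summands of $b\otimes b$.

\begin{lemma}\label{lem:data}
After a relabeling which preserves \eqref{eq:fusion}, the modular data of $\Cc$ are {\rm I} or {\rm II}.
\end{lemma}
\begin{proof}
The dimensions are the Frobenius--Perron dimensions. The maps $v\mapsto s_{vw}/d_w$ are the twelve characters of the fusion ring, and the squares of the values of such a character sum to $D^2/d_w^2$. Hence $s$ is obtained from the matrix of datum I by permuting the $x$-columns and the $y$-columns. As $s$ is symmetric, it has the form \eqref{eq:s}.

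We use the equation $\theta_v\theta_ws_{vw}=\sum_uN_{vw}^ud_u\theta_u$. The pair $(x_i,y_l)$ gives
\begin{equation}\label{eq:g1}
 \sum_{u\ne\one}d_u\theta_u=0,
\end{equation}
so $\Sigma$ contributes nothing to the other equations. The pair $(b,x_i)$ gives $\theta_b=1$. Writing $\theta_i=\theta_{x_i}$, the pairs $(x_i,x_i)$ and $(x_i,x_j)$ give
\[
 (3\delta_{i,\pi(i)}-1)\theta_i^2=1+\theta_i,\qquad
 (3\delta_{j,\pi(i)}-1)\theta_i\theta_j=\theta_k+\theta_n.
\]
Twists are roots of unity. Thus $\theta_i=1$ if $\pi(i)=i$, and $\theta_i\in\{\xi,\xi^2\}$ otherwise. The second equation excludes $\pi=1$. For $\pi=(34)$ it gives $\theta_3+\theta_4=-1$. For $\pi=(12)(34)$ it gives $\theta_3=\theta_4=\theta_1\theta_2$ and $\theta_1=\theta_2$. These are the two rows of the table.

Put $t_l=\theta_{y_l}$ and $t_0=1$. For all nonzero $l,m$, the pair $(y_l,y_m)$ gives
\[
 t_lt_m(\zeta^{alm}+\zeta^{-alm})=t_{l+m}+t_{l-m}.
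\]
Two complex numbers of modulus one are determined by their sum if it is nonzero. Hence $t_{l+1}t_{l-1}=t_l^2t_1^2$ for $1\le l\le12$, and $t_1^2=\zeta^{\pm a}$. It follows that $t_l=t_1^{l^2}$ for $0\le l\le13$. In particular $t_1^{169}=1$, so $t_1=\zeta^n$ with $a=\pm2n$. Rescaling the labels, we may take $n=6$ or $n=1$. By \eqref{eq:g1} and \eqref{eq:gauss}, the first case goes with $\pi=(34)$ and the second with $\pi=(12)(34)$.
\end{proof}

Put $g_n=D^{-1}\sum_{u\ne\one}d_u\theta_u^n$. Formula \eqref{eq:gauss} gives
\begin{equation}\label{eq:gn}
 (g_2,g_3)=(1,1)\quad\text{for I},\qquad(g_2,g_3)=(-1,2)\quad\text{for II}.
\end{equation}
Every simple object $w$ occurs exactly once in $b\otimes b$. Let $\beta$ be the braiding of $b\otimes b$ and $\beta_w$ its eigenvalue on $w$.

\begin{lemma}\label{lem:braid}
For both data, $\beta_\one=\beta_b=1$ and $\beta_{x_i}=\theta_{x_i}^{-1}$.
\end{lemma}
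\begin{proof}
Since $S$ is real and $\theta_b=1$, the formula for the trace of the braiding on $\Hom(w,b\otimes b)$ \cite{Bantay,NRW} reads
\[
 \beta_w=\sum_{u,v}N_{uv}^b\,S_{\one u}S_{wv}\,\theta_u^2\theta_v^{-2}.
\]
The matrix $(N_{uv}^b)$ is the all-one matrix on the nonunit objects, plus $1$ at $(\one,b)$, $(b,\one)$ and $(x_i,x_i)$, minus $1$ at $(y_l,y_l)$. By \eqref{eq:s}, these corrections contribute $\sum_vS_{bv}S_{wv}=\delta_{w,b}$. Therefore
\[
 \beta_w=\delta_{w,b}+g_2\sum_{v\ne\one}S_{wv}\theta_v^{-2}.
\]
The last sum is $g_2$ for $w=\one$, and it is $0$ for $w=b$ by \eqref{eq:gauss}. For $w=x_i$ it is $\frac13(1+3\theta_{\pi(i)}-\sum_j\theta_j)$. This equals $\theta_i^{-1}$ for I and $1+\theta_i=-\theta_i^{-1}$ for II.
\end{proof}

\section{A commutative algebra with two summands}\label{sec:algebra}
We prove that $\one\oplus b$ is an \'etale algebra for either datum. Associativity is an identity in the commutative algebra $\End(b\otimes b)$. We verify it by computing all twelve eigenvalues of one endomorphism, so no positive form is needed.

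\subsection{Trace identities}
Since $\theta_b=\beta_\one=\beta_b=1$, the object $b$ is symmetrically self-dual, and a nonzero vertex $m:b\otimes b\to b$ is invariant under braiding and rotation. Let $m^*:b\to b\otimes b$ be the rotated vertex. The product $mm^*$ is nonzero, and we scale $m$ so that $mm^*=1$. Write $P_w$ for the projection of $b\otimes b$ onto $w$. Then $I=m^*m=P_b$, and the cup-cap diagram is $E=dP_\one$.

Let $\rot$ be the rotation of $\End(b\otimes b)\cong\Hom(\one,b^{\otimes4})$ by one leg. Its square is transposition, which fixes each $P_w$. Thus $\rot^2=1$, and $\rot$ preserves the form $\tr(fg)$, where $\tr$ is the categorical trace. It interchanges $1$ with $E$, and $\beta$ with $\beta^{-1}$. Define
\[
 H=\rot(I)=\sum_wh_wP_w.
\]

\begin{lemma}\label{lem:traces}
We have $h_\one=1$ and
\begin{equation}\label{eq:traces}
 \tr H=0,\qquad\tr(\beta^{\pm1}H)=d,\qquad\tr H^2=d,\qquad\tr(\beta^{\pm1}H^2)=dh_b.
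\end{equation}
If $\tr(\beta^2H)=\tr(\beta^{-2}H)$, then
\begin{equation}\label{eq:hopf}
 d\sum_ws_{bw}h_w=\tr(\beta^2H)^2.
\end{equation}
Moreover, $\sum_ws_{y_lw}h_w=0$ for every $l$.
\end{lemma}
\begin{proof}
Rotating both factors gives $\tr(EH)=\tr I$, $\tr H=\tr(EI)$, $\tr(\beta^{\pm1}H)=\tr(\beta^{\mp1}I)$ and $\tr H^2=\tr I^2$. This proves $h_\one=1$ and the first three identities.

On $\Hom(\one,b^{\otimes4})$, the braid generators $\sigma_1$ and $\sigma_3$ both act as multiplication by $\beta$. We have $\sigma_2=\rot\sigma_1\rot$ and, since $\theta_b=1$, also $\rot=\sigma_1\sigma_2\sigma_3$. Hence $\rot\sigma_1^{\pm1}\rot=\sigma_1^{\mp1}\rot\sigma_1^{\mp1}$. Applied to $I$, this gives $\rot(\beta^{\pm1}H)=\beta^{\mp1}H$. Therefore $\tr(\beta^{\pm1}H^2)=\tr(\beta^{\mp1}HI)=dh_b$.

A loop labeled $v$ around both strands acts on the summand $w$ by $s_{vw}/d_w$. So $\sum_ws_{vw}h_w$ is the trace of $H$ composed with this loop. Close the left strand to the left and the right strand to the right. The diagram then consists of two $b$-circles joined by a $b$-edge, and a $v$-loop linking each circle once. The plane between the circles cuts the edge once and the loop twice. The value is thus a pairing of two vectors in $\Hom(\one,b\otimes v\otimes v)$. For $v=y_l$, this space is zero by \eqref{eq:fusion}.

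For $v=b$, the space is spanned by the vertex, whose pairing with itself is $d$. The value is therefore $d^{-1}$ times the product of the two halves, each closed by a vertex. A closed half is a Hopf link whose components are joined by an edge, that is, the closure of $\beta^{2}H$ or of $\beta^{-2}H$. Framings and the order of the legs at a vertex have no effect, because $\theta_b=\beta_b=1$. This proves \eqref{eq:hopf}.
\end{proof}

\subsection{Associativity}
\begin{proposition}\label{prop:algebra}
The object $\Al=\one\oplus b$ is a connected \'etale algebra in $\Cc$.
\end{proposition}
\begin{proof}
Consider the even function on $\Z/13$ with value $h_b-1$ at $0$ and $h_{y_m}$ at $m\ne0$. By the last assertion of Lemma~\ref{lem:traces} and \eqref{eq:s}, its Fourier transform vanishes away from $0$. It is therefore a constant $t$, and
\[
 H=t+I+(1-t)P_\one+\sum_{i=1}^4k_iP_{x_i}
\]
for some scalars $k_i$. Put $\lambda=1+(d-1)t$ and $\beta_i=\beta_{x_i}$. We have $\tr1=d^2$, $\tr\beta^{\pm1}=d$ and
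\[
 H^2=t^2+(1+2t)I+(1-t^2)P_\one+\sum_i(2tk_i+k_i^2)P_{x_i}.
\]
Substitution in \eqref{eq:traces} gives, in order,
\begin{align}
 \sum_ik_i&=-\lambda,&(d+1)\sum_i\beta_i^{\pm1}k_i&=-\lambda,\label{eq:linear}\\
 (d+1)\sum_ik_i^2&=\lambda\bigl((d+1)t-1\bigr),&(d+1)\sum_i\beta_i^{\pm1}k_i^2&=\lambda(t-1).\label{eq:quadratic}
\end{align}
We show that $\lambda$ and all the $k_i$ vanish.

For datum II, $\beta_i+\beta_i^{-1}=-1$ for every $i$. Adding the two signs in \eqref{eq:linear} gives $(d+1)\lambda=-2\lambda$, so $\lambda=0$. The equations now give $k_1+k_2=k_3+k_4=0$ and $k_1^2+k_2^2=k_3^2+k_4^2=0$. Hence all $k_i=0$.

For datum I, $(\beta_i)=(1,1,\xi^2,\xi)$, and \eqref{eq:linear} gives $k_3=k_4$. Eliminating $k_1,k_2$ from each line gives
\[
 3(d+1)k_3=-\lambda d,\qquad3(d+1)k_3^2=\lambda dt.
\]
If $\lambda\ne0$, then $\lambda d=3(d+1)t$, and so
\begin{equation}\label{eq:spurious}
 \lambda=-\frac{3(d+1)}{7d-4}.
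\end{equation}
On the other hand, $\tr\beta^{\pm2}=s_{bb}=1$ and $\beta_i^2=\beta_i^{-1}$. Thus
\begin{align*}
 \tr(\beta^{\pm2}H)&=d+1-\lambda,\\
 \sum_ws_{bw}h_w&=d+1+(11-2d)t-(d+1)\lambda=13(1-\lambda).
\end{align*}
Equation \eqref{eq:hopf} becomes $(d+1)^2(1-\lambda)=(d+1-\lambda)^2$. Its nonzero solution is $\lambda=1-d^2$, which differs from \eqref{eq:spurious}. Hence $\lambda=0$ and $k_3=k_4=0$. Then $k_1+k_2=k_1^2+k_2^2=0$, so $k_1=k_2=0$.

In both cases $t=-1/(d-1)$, and we have proved
\begin{equation}\label{eq:IH}
 E+(d-1)I=1+(d-1)H.
\end{equation}
Make $\one$ the unit of $\Al$, and define the product $b\otimes b\to\one\oplus b$ by the cap and $\sqrt{d-1}\,m$. The component $b^{\otimes3}\to\one$ of associativity is the rotation invariance of $m$, and the component $b^{\otimes3}\to b$ is \eqref{eq:IH}. The product is commutative by Lemma~\ref{lem:braid}. Its component in $\one$ is a nondegenerate pairing, so $\Al$ is a Frobenius algebra. The product composed with the coproduct is $d+1$ on both summands. Hence $\Al$ is separable.
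\end{proof}

\section{The exclusion of the second datum}\label{sec:exclude}
We describe the category $\Fc=\Cc_\Al$. We then compare a Frobenius--Schur indicator of $\Fc$ with a commutation relation on the same morphism space. The comparison rules out datum II and completes the proof of Theorem~\ref{thm:cat}.

\begin{lemma}\label{lem:near}
The simple objects of $\Fc$ are nine invertible local modules and one object $\rho$ of dimension $d-1$. The object $\rho$ occurs nine times in $\rho\otimes\rho$ and once in $\Ind(w)$ for every simple $w\ne\one$. Each $x_i$ is the underlying object of exactly two invertible modules.
\end{lemma}
\begin{proof}
By \eqref{eq:DMNO}, $\dim\Fc=9(d+1)$ and $\dim\Cc_\Al^0=9$. A fusion category of Frobenius--Perron dimension $9$ is pointed \cite[Proposition 8.32]{ENO}. By Frobenius reciprocity, $\Ind(b)$ contains the unit once and has a two-dimensional endomorphism algebra. So $\Ind(b)=\one\oplus\rho$, with $\rho$ simple of dimension $d-1$. Since $9+(d-1)^2=9(d+1)$, there are no further simple objects.

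As $d$ is irrational, the dimension of an object determines both the multiplicity of $\rho$ and the number of invertible summands. This gives the stated multiplicities, and shows that $\Ind(x_i)$ has two invertible summands. The underlying object of an invertible module has dimension $d+1$, so the last assertion follows from Frobenius reciprocity.
\end{proof}

For $Z(\Hg)$ itself, this near-group category appears in \cite[Theorem 3.1]{ArhIII}.

\begin{proposition}\label{prop:exclude}
No modular category has the modular data {\rm II}.
\end{proposition}
\begin{proof}
Suppose that $\Cc$ has these data. Let $\mathsf R$ be the rotation of the nine-dimensional space $K=\Hom_\Fc(\one,\rho^{\otimes3})$, so that $\mathsf R^3=1$. By \cite[Theorem 4.1]{NS},
\[
 \tr\mathsf R=\frac1{\dim\Fc}\sum_Z\theta_Z^3\,d_Z\dim\Hom_\Fc(Z,\rho),
\]
where $Z$ runs over the simple objects of $Z(\Fc)$. By \eqref{eq:DMNO}, these are the objects $w\boxtimes X$. Lemma~\ref{lem:near} shows that $\theta_X^3=1$ and that the multiplicity of $\rho$ is $1-\delta_{w,\one}$. Hence $\tr\mathsf R=3g_3=6$ by \eqref{eq:gn}. The eigenvalues $1,\xi,\xi^2$ therefore have multiplicities $7,1,1$, and
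\begin{equation}\label{eq:rank}
 \rk(\mathsf R-1)=2.
\end{equation}

Choose a nontrivial invertible local module $X$. It has a half-braiding $e_Y:X\otimes Y\to Y\otimes X$ in $\Fc$, and $e_X$ is the scalar $\varepsilon=\theta_X^{\pm1}$, a primitive cube root of unity. Choose an isomorphism $r:\rho\otimes X\to\rho$ and put $l=re_\rho:X\otimes\rho\to\rho$. Naturality of $e$ gives
\[
 e_\rho(1_X\otimes r)=(r\otimes1_X)(1_\rho\otimes e_X)(e_\rho\otimes1_X)=\varepsilon\,(l\otimes1_X).
\]
Composing with $r$, we obtain $l(1_X\otimes r)=\varepsilon\,r(l\otimes1_X)$. Define an automorphism of $\rho\otimes\rho$ by
\[
 T=(r\otimes1_\rho)(1_\rho\otimes l^{-1}),
\]
and let $T_1=T\otimes1$ and $T_2=1\otimes T$ act on $K$. The preceding identity, applied to the middle factor, gives $T_2T_1=\varepsilon T_1T_2$.

It follows that $T_2^{-1}T_1$ is conjugate to its multiples by $\varepsilon$ and $\varepsilon^2$. Its fixed space has dimension at most $3$, so $\rk(T_1-T_2)\ge6$. But the rotation moves the second and third legs to the first and second positions. Thus $T_1=\mathsf RT_2\mathsf R^{-1}$ and
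\[
 T_1-T_2=[\mathsf R-1,T_2]\,\mathsf R^{-1}.
\]
By \eqref{eq:rank}, the right side has rank at most $4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cat}]
Part (1) follows from Lemma~\ref{lem:data} and Proposition~\ref{prop:exclude}. By Lemma~\ref{lem:near}, the twists of $\Cc_\Al^0$ are cube roots of unity, and five of them equal $1$. A nondegenerate quadratic form on $\Z/9$ has values of order nine. The group of invertible objects is therefore $(\Z/3)^2$, and its form is hyperbolic. So $\Cc_\Al^0\simeq Z(\mathrm{Vec}_{\Z/3})$. An isotropic subgroup of order three gives a Lagrangian algebra in $\Cc$, whence $\Cc$ is a Drinfeld center \cite{DMNO}. This proves (2).

If $\Cc$ is unitary, then $\Al$ is isomorphic to a Q-system \cite{CGGH}, and $\Fc$ is unitary. Evans and Gannon \cite{EGnear} showed that there is exactly one unitary fusion category with the fusion rules of Lemma~\ref{lem:near} and group $(\Z/3)^2$. By \eqref{eq:DMNO}, $\Cc$ is the centralizer of the invertible objects in $Z(\Fc)$. The same description applies to $Z(\Hg)$, which proves (3).
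\end{proof}

\begin{remark}
The fusion ring has only two characters without zeros, and they are Galois conjugate. Thus every modular category with the rules \eqref{eq:fusion} has a Galois conjugate with positive dimensions. Part (2) of Theorem~\ref{thm:cat} consequently holds without the hypothesis on dimensions, and part (1) holds up to Galois conjugation.
\end{remark}

\section{Characters and the lattice extension}\label{sec:characters}
We now turn to vertex operator algebras. After proving Theorem~\ref{thm:main}(1), we derive the necessary relations between Fourier coefficients and identify the extension defined by $\one\oplus b$ at central charge eight.

\subsection{The central charge}
The following argument is standard.

\begin{lemma}\label{lem:nonnegative}
Let $A$ be strongly rational with positive dimensions. Then the characters transform by $S$, and all conformal weights of $A$-modules are nonnegative.
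\end{lemma}
\begin{proof}
Let $h_0\le0$ be the least conformal weight, and put $n_M=\dim M_{h_0}$ for each irreducible $M$. Write $\pm S$ for the transformation matrix. Letting $\tau\to0$ along the imaginary axis, positivity of the characters gives $\pm(Sn)_M\ge0$ for all $M$. The first row of $S$ is positive, so the sign is $+$. Since $S^2$ is charge conjugation and $Sn\ne0$, we get $n_A=\sum_MS_{AM}(Sn)_M>0$. Hence $h_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Theorem~\ref{thm:cat} gives datum I. The modular relations and \eqref{eq:gauss} give $e^{2\pi ic/8}=D^{-1}\sum_vd_v^2\theta_v=1$, so $c\in8\Z$. If $c\le0$, then $\sum_M|\chi_M|^2$ is a bounded subharmonic function on the $j$-line. It is then constant, and so is every character. This is impossible, because the exponents of $\chi_{y_l}$ are not integers.
\end{proof}

From now on, $A$ satisfies the hypotheses of Theorem~\ref{thm:main} and has $c=8$. We identify its irreducible modules with the objects in \eqref{eq:fusion}.

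\subsection{Vector-valued modular forms}
For even $k$, let $\Mc_k$ be the space of holomorphic vectors $F=(F_l)_{l\in\Z/13}$ with $F_l=F_{-l}$ and
\[
 F_l(\tau)=\sum_{\substack{n\ge0\\n\equiv6l^2\ (13)}}f(n)q^{n/13},\qquad
 F_l(-1/\tau)=-\frac{\tau^k}{\sqrt{13}}\sum_{m\in\Z/13}\zeta^{lm}F_m(\tau).
\]
These are the modular forms for the Weil representation of the lattice $A_{12}$. The indices $n\le13$ which occur are $0,2,5,6,7,8,11,13$. The Serre derivative $\vartheta=q\frac{d}{dq}-\frac k{12}E_2$ maps $\Mc_k$ to $\Mc_{k+2}$.

\begin{lemma}\label{lem:forms}
\leavevmode
\begin{enumerate}
\item A form in $\Mc_4$ is determined by $f(0)$ and $f(2)$, and
\[
 f(5)=-5f(0)-3f(2),\quad f(7)=-13f(0)-5f(2),\quad f(13)=-82f(0)-26f(2).
\]
\item Every form in $\Mc_6$ satisfies $f(13)+2f(7)-108f(2)-156f(0)=0$.
\item Every form in $\Mc_8$ satisfies $f(13)+26f(7)+156f(2)+180f(0)=0$.
\end{enumerate}
\end{lemma}
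\begin{proof}
Let $\psi$ be the quadratic character modulo $13$. For $F\in\Mc_4$, the component $F_0$ is a modular form on $\Gamma_0(13)$ with character $\psi$. Its expansion at the cusp $0$ is proportional to $\sum_lF_l$. If $f(0)=f(2)=0$, it vanishes there to order at least $5>4\cdot14/12$. The valence formula then gives $F_0=0$, and hence $F=0$.

By \cite{BB}, there are forms $G_k\in\Mc_k$ with
\[
 \sum_lG_{k,l}(13\tau)=1+\frac2{L(1-k,\psi)}\sum_{n\ge1}\sum_{e\mid n}e^{k-1}\bigl(\psi(e)-\psi(n/e)\bigr)q^n.
\]
Using $L(-1,\psi)=-2$ and $L(-3,\psi)=58$, we find
\[
\begin{array}{c|rrrrr}
 &f(0)&f(2)&f(5)&f(7)&f(13)\\\hline
 G_2&1&1&4&6&12\\
 78\,\vartheta G_2&-13&-1&68&174&1092\\
 -29\,G_4&-29&7&124&342&2196.
\end{array}
\]
The last two rows are a basis of $\Mc_4$ and satisfy the relations in (1).

Since $5^2\equiv-1\pmod{13}$, the sum $\sum_lF_lG_{5l}$ is a modular form of level one for any $F\in\Mc_k$ and $G\in\Mc_{k'}$. If $k+k'=14$, it is a multiple of $E_{14}=1-24q+\cdots$. Writing $g(n)$ for the coefficients of $G$, we obtain
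\[
 f(13)g(0)+f(0)\bigl(g(13)+24g(0)\bigr)+2\sum_{0<n<13}f(n)g(13-n)=0.
\]
Let $\Theta\in\Mc_6$ be the vector of theta series of the cosets of $A_{12}$. Its only nonzero coefficients with $n\le13$ are
\[
 (g(0),g(6),g(11),g(13))=(1,13,78,156).
\]
For $-2\vartheta\Theta$ the corresponding values are $(1,1,-54,-180)$. These two choices of $G$ give (3) and (2).
\end{proof}

\subsection{The lattice extension}
By datum I, the functions
\begin{equation}\label{eq:F}
 F_0=\eta^8(\chi_b-\chi_A),\qquad F_l=\eta^8\chi_{y_l}\quad(l\ne0)
\end{equation}
form an element of $\Mc_4$, where $\eta$ is the Dedekind function. Here $f(0)=\dim b_0-1$. For $0<n<13$, the coefficient $f(n)$ is the dimension of the weight-$n/13$ space of the appropriate module $y_l$. Put $\gamma=f(2)$, and let $N$ be the space of weight $7/13$.

\begin{proposition}\label{prop:extension}
We have $\gamma\in\{0,1\}$, $\dim A_1=6+13\gamma$ and $\dim N=13-5\gamma$. The extension $B=A\oplus b$ is isomorphic to $V_{E_6\oplus A_2}$. The projection of $A_1$ to the summand $\mathfrak{sl}_3$ of $B_1$ lies in a copy of $\mathfrak{so}_3$.
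\end{proposition}
\begin{proof}
If $f(0)\ge0$, then $f(2),f(5)\ge0$ and Lemma~\ref{lem:forms}(1) force $F=0$, which is impossible. Thus $b_0=0$ and $f(0)=-1$. It follows that $f(5)=5-3\gamma$, so $\gamma\le1$, and that $f(7)=13-5\gamma$. These values agree with \cite{EG}.

The extension $B$ given by Theorem~\ref{thm:cat} is now of CFT type. It is therefore strongly rational, with $\Rep(B)\simeq Z(\mathrm{Vec}_{\Z/3})$. Choose a nontrivial simple current $J$ of trivial twist, and form the simple extension $B\oplus J\oplus J'$, where $J'$ is the contragredient. Its weights are nonnegative, so its weight-zero vectors generate a commutative vertex algebra. Suppose that $0\ne x\in J_0$. The product $J_0\times J'_0\to\C\one$ is the nondegenerate contragredient pairing. Hence $x$ is invertible and $x^3\in\C^\times\one$. Differentiation gives $3x^2L(-1)x=0$, so $L(-1)x=0$. Then $x$ is vacuum-like and $J\cong B$ \cite{Li}, a contradiction.

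Thus $B\oplus J\oplus J'$ is holomorphic of CFT type and central charge $8$, and it is $V_{E_8}$ by \cite{DMhol}. The algebra $B$ is the fixed point algebra of an element of order three of $E_8(\C)$. So $B\cong V_L$, where $L=\{x\in E_8:(x,\lambda)\in3\Z\}$. The four classes of such elements correspond to $(\lambda,\lambda)=2,4,6,8$, with root systems $E_7$, $D_7$, $E_6\oplus A_2$, $A_8$. The group $L^*/L$ is noncyclic only if $\lambda\in L$. Hence $(\lambda,\lambda)=6$ and $L=E_6\oplus A_2$.

As $\dim B_1=86$, equation \eqref{eq:F} gives $f(13)=94-2\dim A_1$. Comparison with $f(13)=82-26\gamma$ gives $\dim A_1$. Finally, $B$ has an irreducible module with lowest weight space $\C^3$, on which $\mathfrak e_6$ acts trivially. By Lemma~\ref{lem:near}, it is irreducible and self-contragredient over $A$. Its invariant form is symmetric or skew, and it is nondegenerate on $\C^3$. So it is symmetric.
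\end{proof}

\section{The weight-one Lie algebra}\label{sec:lie}
In this section we derive a quadratic and a quartic trace identity on the single space $N$. They suffice to determine $A_1$ and its levels.

We use the following results \cite{DMeff,DMint,Mason}. The Lie algebra $A_1$ is reductive and acts completely reducibly on $A$-modules. The form defined by $v_1w=\langle v,w\rangle\one$ has a positive integral level on each simple ideal. A Cartan subalgebra $\tf$ is spanned by a positive definite even lattice $\Lambda$, its double commutant is $V_\Lambda$, and its weights on $A$-modules lie in $\Lambda^*$.

For $v\in\tf_\R=\Lambda\otimes\R$, put $\nu=\langle v,v\rangle$, and let $p$ be the squared norm of the component of $v$ in $\mathfrak{sl}_3$. Set
\[
 Q=\tr_Nv_0^2,\qquad R=\tr_Nv_0^4,\qquad K_j=\tr_{A_1}v_0^j.
\]
The eigenvalues of $v_0$ are real, so $Q,R\ge0$.

\begin{lemma}\label{lem:moments}
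For $v\in\tf_\R$,
\begin{align}
 Q&=K_2+9p-6\gamma\nu,\label{eq:Q}\\
 26R&=2K_4+12\nu(Q+3p)-(12+6\gamma)\nu^2-27p^2.\label{eq:R}
\end{align}
\end{lemma}
\begin{proof}
Define $F^{(j)}$ by inserting $v_0^j$ in the traces in \eqref{eq:F}. By \cite{Miyamoto}, the functions $Z_M(\tau,z)=\tr_Me^{zv_0}q^{L(0)-1/3}$ satisfy
\[
 Z_M(-1/\tau,z/\tau)=e^{\nu z^2/4\pi i\tau}\sum_{M'}S_{MM'}Z_{M'}(\tau,z).
\]
Put $\kappa=\nu/12$. Multiplication by $\exp(-\kappa E_2z^2/2)$ removes the exponential factor. Taking Taylor coefficients gives
\[
 F^{(2)}-\kappa E_2F\in\Mc_6,\qquad
 F^{(4)}-6\kappa E_2F^{(2)}+3\kappa^2E_2^2F\in\Mc_8.
\]
The space of weight $2/13$ is self-dual of dimension at most one, so $v_0$ vanishes on it. Put $T_j=\tr_{B_1}v_0^j-2K_j$. At $n=0,2,7,13$, the two forms have the coefficients
\begin{gather*}
 \kappa,\quad-\kappa\gamma,\quad Q-\kappa(13-5\gamma),\quad T_2-\kappa(106-26\gamma);\\
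 -3\kappa^2,\quad3\kappa^2\gamma,\quad R-6\kappa Q+3\kappa^2(13-5\gamma),\quad
 T_4-6\kappa T_2+3\kappa^2(130-26\gamma).
\end{gather*}
Parts (2) and (3) of Lemma~\ref{lem:forms} give
\[
 T_2+2Q=(24-12\gamma)\nu,\qquad T_4+26R=(6-6\gamma)\nu^2+12\nu Q.
\]
Neither $\mathfrak e_6$ nor $\mathfrak{sl}_3$ has an independent quartic invariant. Evaluation on a root therefore gives
\[
 \tr_{B_1}v_0^2=24(\nu-p)+6p,\qquad\tr_{B_1}v_0^4=18(\nu-p)^2+9p^2.
\]
Substitution proves the lemma.
\end{proof}

\begin{proposition}\label{prop:lie}
We have $A_1\cong\slc\oplus\slc$, with levels $(k_1,k_2)=(1,39)$ or $(3,13)$. The first summand lies in $\mathfrak e_6$, and the second projects onto $\mathfrak{so}_3\subset\mathfrak{sl}_3$.
\end{proposition}
\begin{proof}
Let $\mathfrak k=A_1\cap\mathfrak e_6$. The quotient $A_1/\mathfrak k$ is a reductive Lie algebra contained in $\mathfrak{so}_3$, so it has dimension $0$, $1$ or $3$. The center of $\mathfrak k$ is spanned by elements of $\tf_\R$. On these, $p=K_2=K_4=0$, and Lemma~\ref{lem:moments} gives $26R=-(12+78\gamma)\nu^2$. Hence $\mathfrak k$ is semisimple.

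Suppose that $\gamma=1$, so that $\dim\mathfrak k\in\{16,18,19\}$. On a simple ideal of level $k$ and dual Coxeter number $h^\vee$, we have $K_2=2h^\vee\nu/k$. Thus \eqref{eq:Q} gives $h^\vee\ge3k$, and no ideal of $\mathfrak k$ is $\slc$. The remaining simple Lie algebras of dimension at most $19$ have dimensions $8,10,14,15$. So $\mathfrak k$ is $\mathfrak{sl}_3\oplus\mathfrak{sl}_3$ or $\mathfrak{sl}_3\oplus\mathfrak{so}_5$, with both levels equal to one. Then $Q=0$ on $\mathfrak k\cap\tf_\R$, whence $R=0$ and $K_4=9\nu^2$ there. This is impossible, because $K_4$ is additive over the two ideals and $\nu^2$ is not.

Hence $\gamma=0$, $\dim\mathfrak k\in\{3,6\}$ and $A_1\cong\slc\oplus\slc$. Let $H_1,H_2$ be coroots of the summands, with $H_1\in\mathfrak k$. For $v=xH_1+yH_2$,
\[
 \nu=2k_1x^2+2k_2y^2,\quad p=8\epsilon y^2,\quad K_2=8(x^2+y^2),\quad K_4=32(x^4+y^4),
\]
where $\epsilon\in\{0,1\}$. Let $(m,n)$ run over the thirteen weights of $(H_1,H_2)$ on $N$. Equation \eqref{eq:Q} and the coefficients of $x^4$ and $x^2y^2$ in \eqref{eq:R} give
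\begin{gather*}
 \sum m^2=8,\qquad\sum n^2=8+72\epsilon,\qquad26\sum m^4=64+192k_1-48k_1^2,\\
 13\sum m^2n^2=16(1+12\epsilon)k_1+16k_2-8k_1k_2.
\end{gather*}
By the first equation, the nontrivial part of $N$ under the first summand is four doublets or one triplet. Accordingly $\sum m^4$ is $8$ or $32$. The right side of the third equation is at most $256$. So there are four doublets, and $k_1\in\{1,3\}$.

If $\epsilon=0$, then also $k_2\in\{1,3\}$. The right side of the last equation is then $24$ or $40$, which is not divisible by $13$. Thus $\epsilon=1$. Write $N=(\C^2\otimes N')\oplus N''$, where $N'$ and $N''$ are modules of dimensions $4$ and $5$ for the second summand. The traces of $H_2^2$ on them are at most $20$ and $40$. Since $\sum n^2=80$, both bounds are attained, and $\sum m^2n^2=40$. The last equation becomes $(k_1-2)(k_2-26)=-13$, which gives the stated levels.
\end{proof}

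\section{The two lattices and the classification}\label{sec:classification}
We first construct the lattice exchange under our hypotheses. It supplies one weight which must occur in $A_2$ and one which cannot. These two facts determine the generator \eqref{eq:u} up to symmetry and lead to the classification.

\subsection{The lattice exchange}
Let $W$ be the commutant of $\tf$ in $A$. It is strongly rational, $W_1=0$, and
\begin{equation}\label{eq:coset}
 A=\bigoplus_{\mu\in\Gamma/\Lambda}W^\mu\otimes V_{\Lambda+\mu}
\end{equation}
for a lattice $\Lambda\subset\Gamma\subset\Lambda^*$ and distinct simple currents $W^\mu$ \cite{Mason,CKLR}; see also \cite[Section 2.3.3]{MR}. For $\lambda\in\Gamma^*\setminus\Lambda$, the module $W\otimes V_{\Lambda+\lambda}$ would induce a nontrivial invertible $A$-module. There is none, so $\Gamma=\Lambda^*$. Thus $\Lambda$ consists of the elements of $\tf$ with integral eigenvalues on $A$.

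The summands in \eqref{eq:coset} have trivial twist and self-braiding, so they have dimension one. The $W^\mu$ therefore span a modular subcategory $\Pc\simeq\Rep(V_\Lambda)^{\rm rev}$. By \cite{Muger}, $\Rep(W)\simeq\Pc\boxtimes\Pc'$, where $\Pc'$ is its centralizer. The algebra \eqref{eq:coset} is Lagrangian in $\Pc\boxtimes\Rep(V_\Lambda)$, so $\Rep(A)\simeq\Pc'$. In particular, $W$ has positive dimensions. Its modules have nonnegative weights by Lemma~\ref{lem:nonnegative}.

Let $\Lambda'$ be a positive definite even lattice of rank two, and let $\varphi:\Lambda'^*/\Lambda'\to\Lambda^*/\Lambda$ be an isometry. Then
\begin{equation}\label{eq:twin}
 A'=\bigoplus_{\mu\in\Lambda'^*/\Lambda'}W^{\varphi(\mu)}\otimes V_{\Lambda'+\mu}
\end{equation}
is a simple current extension. It is of CFT type, since the nontrivial lattice modules have positive weights, and $\Rep(A')\simeq\Pc'$. So $A'$ again satisfies our hypotheses, with $c=8$ and lattice $\Lambda'$. Following \cite{ArhI}, we call it a twin of $A$.

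Write weights as pairs $(m,n)$ of eigenvalues of $H_1,H_2$. Half the squared norm is
\[
 \mathsf q(m,n)=\frac{m^2}{4k_1}+\frac{n^2}{4k_2}.
\]
The lattice $\Z H_1+\Z H_2\subset\Lambda$ has determinant $156$. Its only proper even overlattice is obtained by adjoining $(H_1+H_2)/2=(k_1,k_2)$; we call it $\Lambda_{k_1,k_2}$. The discriminant group of $\Lambda_{k_1,k_2}$ is cyclic of order $39$, with a generator satisfying $\mathsf q\equiv1/39\pmod\Z$. One may take $(0,2)$ for $\Lambda_{1,39}$ and $(2,6)$ for $\Lambda_{3,13}$. The two discriminant forms are thus isometric, with orthogonal group $\{\pm1,\pm14\}$. The reflections of $\Lambda_{3,13}$ in $H_1$ and $H_2$ induce $14$ and $-14$, because $(2,0)$ and $(0,2)$ generate the parts of order $3$ and $13$. Also, $\Lambda$ contains a vector of norm two exactly when the levels are $(1,39)$.

\begin{lemma}\label{lem:lattices}
We have $\Lambda=\Lambda_{k_1,k_2}$. If the levels are $(1,39)$, the isomorphism $B\cong V_L$ can be chosen so that $A_1=U_1$ and $(H_1,H_2)=(\ell,h)$.
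\end{lemma}
\begin{proof}
Suppose that the levels are $(1,39)$. An $\slc$ of index one in $\mathfrak e_6$ is conjugate to a root subalgebra, whose centralizer is $\mathfrak{sl}_6$. The second summand has index $4$ in $\mathfrak{sl}_3$, and hence index $35$ in $\mathfrak{sl}_6$. It is therefore principal in both. This gives the second assertion. Since $(\ell+h)/2\in L$, we get $\Lambda=\Lambda_{1,39}$.

Suppose that the levels are $(3,13)$ and $\Lambda=\Z H_1+\Z H_2$. Its discriminant form is isometric to that of $\langle2\rangle\oplus\langle78\rangle$: the odd parts were compared above, and both $2$-parts have orthogonal generators with $\mathsf q\equiv1/4,3/4$. The corresponding twin has levels $(1,39)$ and a lattice of determinant $156$. This contradicts the first case.
\end{proof}

Consequently $A$ has a twin with the other pair of levels.

\begin{lemma}\label{lem:weights}
If the levels are $(1,39)$, then $A_2$ contains a nonzero vector of weight $(1,13)$ and no nonzero vector of weight $(0,16)$.
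\end{lemma}
\begin{proof}
Write $W^j$ for the simple current of the class of $(0,2j)$, where $j\in\Z/39$. Let $A'$ be a twin with levels $(3,13)$. The root vectors of its first summand have weights $(\pm2,0)$. These represent the two classes of order three and have $\mathsf q=1/3$. Hence $W^{\pm13}$ have nonzero vectors of conformal weight $2/3$. In $A$, the weight $(1,13)$ has class $-13$ and $\mathsf q=4/3$. This proves the first assertion.

The Weyl reflection of the first summand is induced by an automorphism of $A'$. So $W^j$ and $W^{14j}$ have the same graded dimension. A vector of weight $(0,16)$ in $A_2$ would give a vector of conformal weight $2-64/39=14/39$ in $W^8$, and hence in $W^{112}=W^{-5}$. Since $\mathsf q(0,-10)=25/39$, the weight $(0,-10)$ would occur in $A_1$. This contradicts Proposition~\ref{prop:lie}.
\end{proof}

\subsection{The intersection of two conics}
\begin{proposition}\label{prop:U}
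If the levels are $(1,39)$, then $A\cong U$.
\end{proposition}
\begin{proof}
Normalize $A\subset B=V_L$ as in Lemma~\ref{lem:lattices}. A vector $x\in L$ with $(x,\ell)=1$ is a sum $\ell/2+x'+x''$. Here $x''\in A_2$, the vector $x'\in A_5^*$ has half-integral coordinates, and the $A_5$ component of $h$ is $(5,3,1,-1,-3,-5)$. Suppose that $(x,x)\le4$. If $x'$ has norm $3/2$, then $(h,x')\le9$ and $(h,x'')\le4$. Otherwise $x''=0$ and $x'$ is a permutation of $\pm\frac12(3,1,-1,-1,-1,-1)$, so $(h,x')\le13$. In all, $(h,x)=13$ holds for exactly three vectors, namely $\mu_0,\mu_1,\mu_2$. By Lemma~\ref{lem:weights}, $A$ therefore contains a nonzero vector
\[
 u=Xe^{\mu_0}+Ye^{\mu_1}+Ze^{\mu_2}.
\]
We find two equations for $(X:Y:Z)$ which do not depend on $A$.

Let $\sigma$ be the inner automorphism given by the product of the Weyl elements of the two summands of $U_1$. It preserves $A$ and negates $\ell$ and $h$. Hence it normalizes their centralizer, the Cartan subalgebra of $B_1$, and acts there as the longest element of the Weyl group of $A_1\oplus A_5\oplus A_2$. Thus
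\[
 \sigma u=a_0Xe^{-\mu_0}+a_1Ye^{-\mu_2}+a_2Ze^{-\mu_1}
\]
for fixed nonzero constants $a_i$. The lattice vertex operators give
\[
 u_2\sigma u=\bigl(a_0X^2\mu_0+a_2YZ\mu_1+a_1YZ\mu_2\bigr)(-1)\one.
\]
This vector belongs to $U_1$, so the expression in parentheses lies in $\C\ell+\C h$. Its $\alpha_3$-coordinate is zero. It is therefore a multiple of $h+3\ell=2(\mu_0+\mu_1+\mu_2)$, and
\begin{equation}\label{eq:conic1}
 a_0X^2=a_2YZ.
\end{equation}

Next put $\mu_*=\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$. The vector $e^{\mu_*}\in B_2$ generates an irreducible $U_1$-module of highest weight $(0,16)$. By Lemma~\ref{lem:weights}, this module is orthogonal to $A_2$ for the invariant bilinear form of $B$. With $w=(F_R)_0^8e^{\mu_*}$, we obtain
\begin{equation}\label{eq:conic2}
 (u_1\sigma u,w)=0.
\end{equation}
The coefficient of $Y^2$ here is $\pm a_1(e^{\mu_1-\mu_2},w)$. We claim that it is nonzero.

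Under $\mathfrak{sl}_6$, the vector $e^{\mu_*}$ is a highest weight vector of weight $(1,1,0,0,-1,-1)$. Identify the module it generates with the submodule of $\bigwedge^2\C^6\otimes\bigwedge^4\C^6$ generated by $e_{12}\otimes e_{1234}$. The element $F_R$ acts as a positive combination of the simple lowering operators, whose matrix entries in the basis $e_I\otimes e_J$ are nonnegative. The vector $e_{16}\otimes e_{1256}$ is reached from the highest vector in eight steps, so it has a positive coefficient in $w$. Its weight is $(1,0,-1,-1,0,1)=\mu_2-\mu_1$. The corresponding weight space of $B_2$ is $\C e^{\mu_2-\mu_1}$, which pairs nontrivially with $e^{\mu_1-\mu_2}$. This proves the claim.

The conic \eqref{eq:conic1} is irreducible and has no $Y^2$ term. By B\'ezout's theorem, \eqref{eq:conic1} and \eqref{eq:conic2} have at most four common points.

The diagram automorphisms of $\mathfrak{sl}_3$ and $\mathfrak e_6$ extend to automorphisms of $B$ which preserve $U_1$ and fix $\ell$ and $h$. They act on $(X,Y,Z)$ by $(-X,Y,Z)$ and $(\pm X,\pm Z,\pm Y)$, respectively. The vector \eqref{eq:u} has $XYZ\ne0$ and $Y^4\ne Z^4$, so its orbit consists of four distinct points. All four satisfy the two equations, since Lemma~\ref{lem:weights} and the argument above apply to the images of $U$. They are therefore all the solutions.

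After applying a diagram automorphism, $A$ contains the generators of $U$. The conformal inclusion $U\subset A$ defines a connected \'etale algebra in $\Rep(U)$. The categories $\Rep(U)$ and $\Rep(A)$ have the same dimension, so this algebra has dimension one by \eqref{eq:DMNO}. Hence $A=U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
By part (1), $c=8$. By Propositions~\ref{prop:lie} and \ref{prop:U}, we may assume that the levels are $(3,13)$. Then $A$ has a twin isomorphic to $U$, and is itself a twin of $U$. The Cartan subalgebras of $U_1$ are conjugate under automorphisms of $U$. So $A$ has the form \eqref{eq:twin} with $\Lambda'=\Lambda_{3,13}$ and with $W$ and the $W^\mu$ those of $U$.

Two choices of $\varphi$ differ by an element of $\{\pm1,\pm14\}$. Every such element is induced by an isometry of $\Lambda_{3,13}$, which lifts to an automorphism of its lattice vertex operator algebra. A simple current extension is determined by its underlying module \cite[Proposition 5.3]{DMeff}. Hence all algebras with levels $(3,13)$ satisfying our hypotheses are isomorphic. Since $V$ is one of them, $A\cong V$.
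\end{proof}

\section{Further questions}\label{sec:questions}
We close by noting the limits of these results.

Theorem~\ref{thm:main} does not classify the algebras of central charge $16$ or more. For unitary algebras of any central charge, Theorem~\ref{thm:cat}(3) and the complete unitarity theorem of \cite{OA} still give $\Rep(A)\simeq Z(\Hg)$. We have not proved Theorem~\ref{thm:cat}(3) without unitarity. By Section~\ref{sec:exclude}, this would follow from uniqueness of the near-group category of Lemma~\ref{lem:near} among pseudo-unitary categories.

We have also not classified vertex operator algebras whose dimensions are given by the Galois conjugate character, in which the $y_l$ have negative dimension. Lemma~\ref{lem:nonnegative} does not apply to them. Finally, it would be useful to know whether the method of Section~\ref{sec:algebra} produces the algebra $\one\oplus b$ for the twisted and the larger Haagerup--Izumi modular data of \cite{EG}.

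\end{document}
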